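# A Sharp Computational Threshold for Evolution on Undirected Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The central quantity of the Moran process on a network is the fixation probability, i.e. the probability that one randomly placed mutant of fitness $r$ takes over the population. For $r\ge1$ it can be approximated efficiently on unweighted undirected graphs, while its complexity on weighted graphs has remained open. In this paper we show that weighted undirected graphs exhibit a computational phase transition, and we locate it exactly. Suppose that the weighted degrees of adjacent vertices differ by a factor of at most $\lambda$. If $r\ge\lambda$, a bound of Mertzios, Nikoletseas, Raptopoulos, and Spirakis leads to a fully polynomial randomized approximation scheme. As our main contribution, we prove that if $1<r<\lambda$, then for every small $\delta>0$ it is #P-hard to distinguish $n$-vertex graphs with fixation probability at least $1-\frac1r-\delta$ from those with fixation probability at most $n^{-1+\delta}$. This holds for loopless graphs in which every vertex has at most three neighbors. The threshold, the exponent, and the number of neighbors are all best possible. The proof shows that below the threshold undirected graphs can simulate directed networks with feedback, and that feedback can magnify an exponentially small difference in a probability until it decides between fixation and extinction.

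## 1 Introduction

The Moran process [1] describes the competition of two types of individuals in a population of fixed size. Lieberman, Hauert, and Nowak [2] placed the individuals on the vertices of a weighted graph. *Mutants* (black vertices) have fitness $r$ and *residents* (white vertices) have fitness $1$. In every step an individual is selected proportionally to its fitness, and it copies its type to a neighbor selected proportionally to the edge weights. The *fixation probability* $f_G$ is the probability that a single mutant, placed uniformly at random, eventually makes the whole graph $G$ black. For $r>1$ and a large complete graph it is close to $1-\frac1r$.

Mertzios, Nikoletseas, Raptopoulos, and Spirakis [3] asked how far undirected graphs share the extreme behavior of directed ones. They constructed undirected suppressors of selection and gave general bounds on $f_G$. In particular, they proved that if adjacent degrees differ by a factor of at most $\lambda$, then the number of mutants has forward bias at least $r/\lambda$ [3, Theorem 2]. Much stronger suppressors and amplifiers were found later [7, 8, 9].

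It is also remarked in [3] that computing $f_G$ appears to be hard, as the Markov chain has $2^n$ states. The subsequent progress on this question has been algorithmic. Díaz et al. [4] gave a fully polynomial randomized approximation scheme (FPRAS) for unweighted undirected graphs and $r\ge1$, and faster schemes followed [6, 7]. An FPRAS is known for several classes of directed graphs [5, 11], and the first-order behavior at $r=1$ can be computed in polynomial time on all weighted graphs [12].

On the negative side, the process can take exponential time on directed graphs [5], but this only rules out direct simulation. The hardness results of Ibsen-Jensen, Chatterjee, and Nowak [10] concern other dynamics, where reproduction depends on the types of the neighbors. For constant fitness the complexity is recorded as open in [13] (see also [14]).

**Our contribution.** We determine for which fitness $r\ge1$ and degree ratio $\lambda$ the fixation probability of weighted undirected graphs can be approximated. There is an FPRAS if $r=1$ or $r\ge\lambda$, however large or small the weights are (Theorem 1). This is a short consequence of ideas in [3, 4, 6].

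Our main result is the converse (Theorem 4). For all rational $1<r<\lambda$, it is #P-hard to distinguish $f_G\ge1-\frac1r-\delta$ from $f_G\le n^{-1+\delta}$. Since always $f_G\ge\frac1n$, it is hard to tell a graph that serves the mutant essentially as well as the complete graph from an almost perfect suppressor. The result applies a fortiori to the general weighted directed model of [2]. Note that it is *approximation* that is #P-hard here: a very crude estimate of $f_G$ suffices for exact counting.

The proof has two parts. First we build a directed network in which a certain probability is proportional to the number of independent sets of a given graph. We then amplify its deviation from a threshold, in the spirit of Moore and Shannon [15]. Their composition multiplies the size of the network at every stage, which would be too expensive here. We instead use one copy of the previous stage repeatedly, through a feedback loop, so that a stage costs only a constant number of new sites.

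Second, we simulate this network by an undirected graph made of paths with geometric weights. Mutants can advance toward lower degrees if the ratio of the weights is below $r$, and they are driven back if it is above $r$. When $r<\lambda$ both kinds of paths are available, and combining them gives one-way connections that can be closed into cycles. A very light edge was used in [3] to imitate a source, and a path with adverse drift was used in [5] to delay absorption on directed graphs.

**Notation.** A *graph* $G=(V,E,w)$ is connected, undirected, and has no loops or parallel edges. It has $n$ vertices and positive rational weights $w_{uv}=w_{vu}$, written in binary. The *degree* of $u$ is $\deg(u)=\sum_v w_{uv}$. The *degree ratio* of $G$ is the maximum of $\deg(u)/\deg(v)$ over adjacent $u,v$. We write $h_S$ for the probability of fixation from the black set $S$, so that $f_G=\frac1n\sum_v h_{\{v\}}$. The norm $\|\cdot\|$ is the maximum norm. Hardness refers to polynomial-time Turing reductions.

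**Organization of the paper.** Section 2 defines the Moran process and an auxiliary directed model. Section 3 treats the case $r\ge\lambda$. In Section 4 we show that the directed model can count, and in Section 5 we simulate it by undirected graphs. The main theorem is derived in Section 6, and open problems are discussed in Section 7.

## 2 Undirected graphs vs. directed networks

### 2.1 The Moran process on a weighted graph

We work in continuous time, with the standard graphical representation [16]. For every ordered pair $(u,v)$ of adjacent vertices, *arrows* from $u$ to $v$ arrive as an independent Poisson process of rate $r\,w_{uv}/\deg(u)$, where $r\ge1$. Each arrow is *neutral* with probability $\frac1r$ and *selective* otherwise. A neutral arrow gives $v$ the color of $u$. A selective arrow does so only if $u$ is black.

The sequence of distinct states has the same law as in the discrete process, so the fixation probabilities agree. Moreover, the representation is *monotone*: under the same arrows, inclusion of black sets is preserved.

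We will use the potential $\phi(S)=\sum_{v\in S}1/\deg(v)$ of [4] (cf. also [3]).

**Lemma 1.** *If $r\ge1$, then $h_S\ge\phi(S)/\phi(V)$, with equality for $r=1$. In particular, $f_G\ge\frac1n$.*

**Proof.** In state $S$ the drift of $\phi$ is
$$\sum_{u\in S,\,v\notin S}\frac{(r-1)\,w_{uv}}{\deg(u)\deg(v)}\ge0 .$$
The claim follows by optional stopping at the absorption time. ∎

### 2.2 Copy networks

A *copy network* has *sites* $1,\dots,N$ and states $x\in\{0,1\}^N$. It is given by a number $\varepsilon>0$, a *bias* $R_i\ge1$ for every site, and a list of *rules*. A rule of site $i$ is a pair $(S,b)$, where $S$ is a set of other sites and $b>0$. We say that $i$ *reads* $S$. Let $x_S=\bigvee_{j\in S}x_j$, with $x_\emptyset=0$, and put
$$\alpha_i(x)=R_i\sum_{(S,b)}b\,x_S,\qquad \beta_i(x)=\sum_{(S,b)}b\,(1-x_S),$$
where the sums range over the rules of $i$. Site $i$ changes from $0$ to $1$ at rate $\varepsilon^i\alpha_i(x)$, and from $1$ to $0$ at rate $\varepsilon^i\beta_i(x)$.

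Thus sites with smaller index are *faster*. Reading is directed, since it has no effect on the sites that are read. We denote the process by $X(t)$. Note that the state $0$ is absorbing.

## 3 Analysis of the case $r\ge\lambda$

The next theorem combines the bias estimate of [3] with the idea of [6] of simulating only the steps that change the state.

**Theorem 1.** *Let $r\ge\lambda\ge1$ be rational. On graphs with degree ratio at most $\lambda$, the expected number of state changes from any initial state is at most $n^2$, and there is an FPRAS for $f_G$.*

**Proof.** Let $uv$ be an edge with $u$ black and $v$ white. It creates a mutant at rate $rw_{uv}/\deg(u)$ and removes one at rate $w_{uv}/\deg(v)$. The first rate is at least the second. Hence every state change increases the number $|S|$ of mutants with probability at least $\frac12$, and it increases $|S|^2$ by at least $1$ in expectation. Optional stopping gives the first claim.

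By Markov's inequality and the Markov property, more than $2jn^2$ changes occur with probability at most $2^{-j}$. One change can be sampled in polynomial time, up to an exponentially small error. To obtain relative error $\eta$, average $O(n\eta^{-2})$ independent runs, each truncated after $O(n^2\log(n/\eta))$ changes. Since $f_G\ge\frac1n$, Chebyshev's inequality completes the proof. ∎

## 4 Analysis of copy networks

In this section we show that the survival time of a copy network can reveal the answer to an exact counting problem.

### 4.1 Averaging over faster sites

When $\varepsilon$ is small, every site sees the faster sites in equilibrium. To describe this, we define operators $A_0,A_1,\dots$ on functions $F:\{0,1\}^N\to\mathbb R$, such that $A_iF$ depends only on $x_{i+1},\dots,x_N$. Let $A_0F=F$ and
$$\bar\alpha_i=(A_{i-1}\alpha_i)|_{x_i=0},\qquad \bar\beta_i=(A_{i-1}\beta_i)|_{x_i=1},$$
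$$A_iF=\frac{\bar\beta_i\,(A_{i-1}F)|_{x_i=0}+\bar\alpha_i\,(A_{i-1}F)|_{x_i=1}}{\bar\alpha_i+\bar\beta_i}.$$
Then $A_i$ is the expectation under a distribution of the first $i$ sites given the others, which we call the *ideal law*. It is sampled from the slowest site to the fastest, where site $j$ takes the value $1$ with odds $\bar\alpha_j:\bar\beta_j$.

Let $x^i$ be $x$ with coordinate $i$ flipped, and put
$$\mathcal M_iu(x)=\big((1-x_i)\alpha_i(x)+x_i\beta_i(x)\big)\big(u(x^i)-u(x)\big),\qquad \mathcal L_j=\sum_{i\le j}\varepsilon^i\mathcal M_i .$$
Thus $\mathcal L_j$ generates the process in which all sites slower than $j$ are frozen. The next lemma is a quantitative form of the perturbed test function method [17]. Its point is that polynomially many bits in $\varepsilon$ suffice for polynomially many time scales.

**Lemma 2.** *Let $B\ge6$ and $\varepsilon\le B^{-3}$. Suppose that $\alpha_i,\beta_i\le B$ and $\bar\alpha_i+\bar\beta_i\ge1/B$ everywhere, for all $i\le j$. Then for every $F$ with $\|F\|\le1$ there is a function $u$ with*
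$$\|u\|\le4B\varepsilon^{-j},\qquad \|\mathcal L_ju-(F-A_jF)\|\le B^{3j+6}\varepsilon .$$
*Consequently, the process generated by $\mathcal L_j$ satisfies, from any initial state,*
$$\Big|\,\mathbb E\int_0^T(F-A_jF)(X(t))\,dt\,\Big|\le8B\varepsilon^{-j}+B^{3j+6}\varepsilon T. \tag{1}$$

**Proof.** We use induction on $j$, starting with $u=0$ for $j=0$. For $j\ge1$ let
$$\Delta=(A_{j-1}F)|_{x_j=1}-(A_{j-1}F)|_{x_j=0},\qquad \psi=-\frac{x_j\Delta}{\bar\alpha_j+\bar\beta_j},\qquad F'=\mathcal M_j\psi .$$
Then $\|\psi\|\le2B$, $\|F'\|\le2B^2$, and $\mathcal L_{j-1}\psi=0$. The function $A_{j-1}F'$ equals $-\bar\alpha_j\Delta/(\bar\alpha_j+\bar\beta_j)$ at $x_j=0$ and $\bar\beta_j\Delta/(\bar\alpha_j+\bar\beta_j)$ at $x_j=1$. That is,
$$A_{j-1}F'=A_{j-1}F-A_jF. \tag{2}$$

Apply the induction hypothesis, after scaling, to $F-F'$, whose norm is at most $3B^2$. This gives a function $u'$ with $\|u'\|\le12B^3\varepsilon^{1-j}$. Let $u=u'+\varepsilon^{-j}\psi$. Then $\|u\|\le4B\varepsilon^{-j}$ and
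$$\mathcal L_ju=\mathcal L_{j-1}u'+F'+\varepsilon^j\mathcal M_ju' .$$
Up to an error of $3B^2\cdot B^{3j+3}\varepsilon$, the first two terms add up to $(F-F')-A_{j-1}(F-F')+F'$, which is $F-A_jF$ by (2). The last term has norm at most $24B^4\varepsilon$. The total error is at most $B^{3j+6}\varepsilon$. Finally, (1) follows from Dynkin's formula for $u$. ∎

### 4.2 A network that counts

Fix $r>1$. Let $H$ be an unweighted simple graph, not necessarily connected, with at least one edge. Let $k=|V(H)|+|E(H)|$, which we assume to be sufficiently large. Denote by $I(H)$ the number of independent sets of $H$, and by $d_v$ the degree of $v$ in $H$. Let $1\le\theta\le2^{|V(H)|}$ be an integer and let $R,R'\in[r,2^k]$. We construct a network that compares $I(H)$ with $\theta$.

Let $\gamma=\frac{2r}{r+1}>1$, and let $m=O(k)$ be the least integer with $\gamma^{m-1}\ge4^k$. Define
$$Z=\prod_{v\in V(H)}\big(1+(1+R)^{d_v}\big),\qquad \sigma(q)=\frac{q}{q+R(1-q)},$$
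$$c_1=\frac{\sigma(\theta/Z)^2}{R},\qquad c_j=\frac1{R(1+R)^2}\quad(2\le j\le m).$$
The sites are, from fastest to slowest, the edges of $H$, the vertices of $H$, and then
$$s_1,\,s_1',\,z_1,\ \ s_2,\,s_2',\,z_2,\ \ \dots,\ \ s_m,\,s_m',\,z_m,\ \ z_{m+1}.$$
The *top site* $z_{m+1}$ has bias $R'$, and all other sites have bias $R$. With $O_0=E(H)$ and $O_j=\{z_j\}$, the rules are as follows.

| Site | Rules |
|---|---|
| edge $uv$ | $(\{u\},1)$ and $(\{v\},1)$ |
| vertex $v$ | $(\{z_1\},(1+R)^{d_v}/R)$ and $(\emptyset,1)$ |
| $s_j$ and $s_j'$ | $(O_{j-1},1)$ |
| $z_j$, for $j\le m$ | $(\{s_j,s_j'\},1)$ and $(\{z_{j+1}\},c_j)$ |
| $z_{m+1}$ | $(O_m,1)$ |

**Lemma 3.** *Under the ideal law, if the top site is $0$, then all sites are $0$. Let $q_m$ be the probability that $z_m$ is $0$, given that the top site is $1$. If $I(H)\ge\theta$, then $q_m\ge\frac12$. If $I(H)<\theta$, then $q_m\le\exp(-2^k)$.*

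**Proof.** Let *stage* $j$ consist of the sites of $O_j$ and all faster sites, where stage $0$ also includes the vertices of $H$. The only site outside stage $j$ that is read from inside is $z_{j+1}$. We show by induction that stage $j$ vanishes when $z_{j+1}=0$, and we compute the probability $q_j$ that $x_{O_j}=0$ when $z_{j+1}=1$.

Stage $0$ clearly vanishes when $z_1=0$. When $z_1=1$, the set of vertices with value $1$ equals $U$ with probability $Z^{-1}\prod_{v\in U}(1+R)^{d_v}$. Given $U$, the edges are independent. An edge has value $0$ with probability $1$, $\frac1{1+R}$, or $0$, when it has zero, one, or two endpoints in $U$, respectively. So every independent set $U$ contributes $1/Z$ to $q_0$, and no other set contributes. Hence $q_0=I(H)/Z$.

Let $j\ge1$. If $z_j=0$, then all faster sites are $0$. If $z_j=1$, then $s_j$ and $s_j'$ both have $\bar\alpha=R(1-q_{j-1})$ and $\bar\beta=q_{j-1}$. They are therefore independent, and each is $0$ with probability $\sigma(q_{j-1})$. It follows that $z_j$ has
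$$\bar\alpha=Rc_j\,x_{z_{j+1}},\qquad \bar\beta=\sigma(q_{j-1})^2+c_j(1-x_{z_{j+1}}).$$
So stage $j$ vanishes when $z_{j+1}=0$. Moreover, the odds $y_j=q_j/(1-q_j)$ equal $\sigma(q_{j-1})^2/(Rc_j)$. That is,
$$y_1=\Big(\frac{\sigma(I(H)/Z)}{\sigma(\theta/Z)}\Big)^2,\qquad y_j=\Psi(y_{j-1})\ \ (j\ge2),\qquad\text{where }\ \Psi(y)=\Big(\frac{(1+R)\,y}{y+R}\Big)^2 .$$

The functions $\sigma$ and $\Psi$ are increasing, and $\Psi(1)=1$. Thus $I(H)\ge\theta$ implies $y_m\ge1$, i.e. $q_m\ge\frac12$.

Now let $I(H)<\theta$. Since $\sigma(q)/q$ is increasing, $y_1\le(1-1/\theta)^2$, and so $\ln y_1\le-2^{-k}$. For $y\le1$ we have
$$\frac{d\ln\Psi}{d\ln y}=\frac{2R}{R+y}\ge\gamma .$$
Therefore $\ln q_m\le\ln y_m\le-\gamma^{m-1}2^{-k}\le-2^k$. ∎

In order to obtain graphs with few neighbors per vertex, we insert *buffers*, i.e. sites of bias $R$ with a single rule $(S,1)$. First, $s_1$ and $s_1'$ read the root of a binary tree instead of $E(H)$. The leaves of this tree are the edges of $H$, and its inner nodes are buffers that read their children. Second, every site that lies in more than two rule sets becomes the root of a binary tree of buffers that read their parents, and its occurrences in these sets are replaced by distinct leaves.

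We make the buffers faster than all original sites, and each of them faster than the sites it reads. Under the ideal law a buffer with rule $(S,1)$ then equals $x_S$. Hence the ideal law of the original sites is unchanged, and Lemma 3 still holds.

The resulting network $\mathcal N$ has $N=O(k)$ sites. Every site has at most two rules, every rule set has at most two elements, and every site lies in at most two rule sets. The top site $N$ lies in only one. We set
$$B=2^{5k^2},\qquad \varepsilon=B^{-3N-20},\qquad T=B^3\varepsilon^{-N}=2^{O(k^4)} .$$

**Theorem 2.** *The network $\mathcal N$ has the following properties.*

1. *If $I(H)\ge\theta$, then from any initial state $\int_0^T\Pr(X(t)\ne0)\,dt\le9T/B^2$ and $\Pr(X(T)\ne0)\le9/B^2$.*
2. *If $I(H)<\theta$ and $X_N(0)=1$, then $X_N(t)=1$ for all $t\le T$ with probability at least $1-1/B$.*

**Proof.** All $\alpha_i$ and $\beta_i$ are at most $B$. Since $Z\le2^{2k^2+3k}$, we have $c_1\ge Z^{-2}R^{-3}\ge1/B$, and clearly also $c_j\ge1/B$ for $j\ge2$. For $i<N$, the sum $\bar\alpha_i+\bar\beta_i$ is at least $c_j$ if $i$ is the site $z_j$, and at least $1$ otherwise. Thus Lemma 2 applies with $j=N-1$. Note also that $B^{3N+6}\varepsilon=B^{-14}$.

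If $I(H)\ge\theta$, then $\bar\alpha_N=0$ and $\bar\beta_N=q_m\ge\frac12$ by Lemma 3. So Lemma 2 applies with $j=N$, and the ideal law is concentrated on $0$. For the indicator $F$ of $x\ne0$, inequality (1) bounds the integral by $8T/B^2+T/B^{14}\le9T/B^2$. The bound at time $T$ follows because $\Pr(X(t)\neq0)$ is non-increasing.

If $I(H)<\theta$, freeze the top site at $1$. The probability that it flips by time $T$ in the true process is at most $\varepsilon^N\,\mathbb E\int_0^T\beta_N(X(t))\,dt$, computed in the frozen process. By (1) with $j=N-1$ and $F=\beta_N$, this is at most
$$B^3(q_m+B^{-14})+8B\varepsilon\le1/B. \qquad ∎$$

## 5 Analysis of the case $1<r<\lambda$

In this section we simulate $\mathcal N$ by the Moran process on an undirected graph. Fix rationals $1<r<\Lambda<\lambda$ and $\delta\in(0,1)$. For a rational $\mu\in(1,r)$ put
$$K=k^5,\qquad a=\Big\lceil\frac{K\ln\Lambda}{\ln\mu}\Big\rceil,\qquad g=\Big(\frac r\mu\Big)^a .$$
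As $\mu\uparrow r$, the limit of $(\ln g)/K$ tends to $0$. We can therefore fix $\mu$ such that, for all large $k$,
$$(r/\Lambda)^K\le g^{-15}. \tag{3}$$
Further, let
$$\ell=K^{\lceil3/\delta\rceil},\qquad \zeta=\lceil\sqrt k\,\rceil,\qquad t_0=\ell^4 .$$

Asymptotic notation refers to $k\to\infty$, with constants depending only on the fixed parameters. We write $\tilde O(g^c)$ for a quantity bounded by $g^{c+o(1)}$. Since $g=e^{\Theta(k^5)}$, the numbers $N$, $\ell$, $t_0$, $B$, and $T$ are all $\tilde O(1)$.

### 5.1 Fronts on weighted paths

On a path, drawn from left to right, a *front* is an edge whose endpoints have different colors. It has type BW if its left endpoint is black, and type WB otherwise. A front moves by the arrows on its own edge. Therefore the fronts perform independent random walks, except that two fronts vanish when they meet and a front vanishes when it leaves the path.

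A *$(\kappa,L)$-section* is a run of $L$ consecutive edges, each $\kappa$ times as heavy as the edge to its left. Inside a section the degrees also grow by the factor $\kappa$. Hence the ratio $\rho$ of the leftward to the rightward rate of a front is
$$\rho_{\mathrm{BW}}=\frac1{r\kappa},\qquad \rho_{\mathrm{WB}}=\frac r\kappa . \tag{4}$$
Thus for $\kappa=\Lambda$ both types drift to the right, while for $\kappa=\mu$ a black interval tends to grow in both directions. The next lemma collects the standard facts that we need about such walks.

**Lemma 4.** *Consider a nearest-neighbor walk on $\{0,\dots,M\}$ that is absorbed at both ends and whose rates lie between two positive constants. Let $\rho_i$ be the ratio of its leftward to its rightward rate at $i$, and let $\pi_j=\rho_1\cdots\rho_j$, with $\pi_0=1$.*

1. *From $i$, the walk is absorbed at $M$ with probability $\sum_{j<i}\pi_j\big/\sum_{j<M}\pi_j$.*
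2. *Let $D\ge1$. If all products of consecutive $\rho_i$ are at most $D$, or all are at least $1/D$, then the expected absorption time is $O(DM^2)$.*
3. *Suppose that $\rho_i\le\rho$ on an interval of $L$ positions, where $\rho<1$ is a constant. Then the walk crosses this interval from right to left before time $t$ with probability $O((1+t)\rho^L)$. The mirror statement also holds, and both hold if an end is reflecting.*

**Proof.** Part 1 is the gambler's ruin formula. For part 2, make $0$ reflecting. The expected time $E_i$ to pass from $i$ to $i+1$ satisfies $E_i=O(1)+\rho_iE_{i-1}$, so $E_i=O(DM)$ under the first hypothesis. The second hypothesis is symmetric. For part 3, after each arrival at the right end of the interval, the walk reaches its left end before returning with probability $O(\rho^L)$, by part 1. The expected number of arrivals is $O(1+t)$. ∎

### 5.2 The gadgets

Every gadget is a path. Its *core* consists of one edge followed by one or two sections. To control the degree ratio at the leaves, we add a *cap* at both ends. Fix an integer $J$ with $1+\frac1J\le\Lambda$. Read from the leaf, a cap has the edge weights
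$$1,\ \tfrac1J,\ 1,\ \tfrac2J,\ \dots,\ 1,\ \tfrac JJ,$$
all multiplied by the weight of the adjacent core edge. Adjacent degrees in a cap differ by a factor of at most $1+\frac1J$, and the degree of the leaf equals the weight of that core edge.

With $\kappa_0=(1+\zeta/\ell)/r$, the four gadgets are as follows.

| Gadget | Sections, left to right | Last core weight | Input | Output |
|---|---|---|---|---|
| latch | $(\Lambda,K)$ | $\Lambda^K$ | left leaf | right leaf |
| starter | $(\kappa_0,\ell)$, $(\Lambda,K)$ | $\Lambda^K$ | left end of the core edge of weight $1$ | right leaf |
| trigger | $(\mu,K^2)$ | $1$ | right leaf | none |
| relay | $(\Lambda,2K)$, $(\mu,10a)$ | $\Lambda^K$ | right leaf | see Section 5.3 |

Latches, the starter, and the trigger are called *cells*. The first section of the starter is its *tail*, and the place where the two sections of a relay meet is its *kink*. Every gadget has degree ratio at most $\Lambda$, and the input of every cell has degree $\Theta(1)$.

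Informally, a latch stores one bit, which can be changed at the input but hardly ever at the output. The starter is a latch whose tail contains almost all vertices of the graph. A relay carries a bit from the high degree of an output back to the low degree of an input, and it resets itself to white when it is no longer fed. The trigger, once black, almost guarantees fixation.

In every gadget (4) holds outside $O(1)$ positions, and all rates of fronts lie between positive constants. The exceptional positions change the products in Lemma 4 only by constant factors.

For an isolated cell, let $p^+$ be the probability that it ends black when only its input is black. Let $p^-$ be the probability that it ends white when only its input is white.

**Lemma 5.** *Isolated cells have the following properties.*

1. *From any state, a cell is monochromatic at time $t_0$ with probability $1-O(g^{-15})$.*
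2. *If the output of a monochromatic latch or starter is recolored, the cell returns to its former color with probability $1-O(g^{-15})$.*
3. *Always $p^+\ge p^-$. Moreover, $p^-=\Omega(1)$ for a latch, $p^-=\Omega(e^{-\zeta}/\ell)$ for the starter, and $p^+=\Omega(1)$ for the trigger. These probabilities can be computed exactly in time polynomial in $k$.*

*Parts 1 and 2 remain true if the rates of the arrows leaving the input and the output are changed by bounded factors.*

**Proof.** For part 1, we claim that the walk of any front leaves the path in expected time $O(\ell^2)$. This follows from (4) and Lemma 4(2) with $D=O(1)$, except for a WB front in the starter. That front drifts away from the input on both sides. Each of its excursions from the input has expected duration $O(\ell^2)$, and it leaves the path with probability $\Omega(1)$. This proves the claim. By iterating Markov's inequality, some front survives until time $t_0$ with probability at most $O(\ell)\,2^{-\Omega(\ell^2)}$.

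In part 2 there is a single front next to the right end. The cell changes its color only if this front crosses the $(\Lambda,K)$-section before leaving on the right. By Lemma 4(1) this has probability $O((r/\Lambda)^K)$, and (3) applies.

For part 3, let $v$ be the input and $C$ the vertex set of the cell. Lemma 1, applied to $\{v\}$ and to its complement, gives $p^+\ge\phi(\{v\})/\phi(C)\ge p^-$. The bounds for the latch and the trigger follow from Lemma 4(1), because the single front drifts in the required direction.

In the starter, a white input creates two fronts. The left one has $\rho=(1+\zeta/\ell)^{-1}$ in the tail. It leaves on the left, without ever moving to the right of its initial position, with probability $\Omega(e^{-\zeta}/\ell)$. Independently, the right one leaves on the right, without ever moving to the left of its initial position, with probability $\Omega(1)$. Together these events make the starter white.

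Finally, the vertices with the invading color always form an interval. So $p^\pm$ are determined by linear systems with $O(\ell^2)$ unknowns and coefficients of polynomial length. ∎

The next lemma shows that a mutant in the tail succeeds about as often as in a homogeneous population. Let $p_v$ be the probability that the isolated starter ends black when only $v$ is black.

**Lemma 6.** *Fix $\eta>0$. Uniformly over the tail vertices $v$ at distance at least $\eta\ell$ from both ends of the tail, $p_v\ge1-\frac1r-o(1)$.*

**Proof.** While they are in the tail, the two fronts follow independent homogeneous walks on $\mathbb Z$. All tail vertices send their offspring to the left with the same probability. Hence the distance between the two walks increases at total rate $r$ and decreases at total rate $1$. It never reaches $0$ with probability $1-\frac1r$.

The left walk has leftward speed $\Omega(1)$, and the right walk has speed $O(\zeta/\ell)$. Thus, with probability $1-o(1)$, the left walk reaches the cap within time $O(\ell)$. By parts 1 and 2 of Lemma 4, applied to the first $\lceil\ell^{1/4}\rceil$ positions, with probability $1-o(1)$ it then leaves the path within further time $\ell$, without leaving these positions earlier. During this whole period the right walk moves by $o(\ell)$, again with probability $1-o(1)$.

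Therefore, with probability at least $1-\frac1r-o(1)$, we reach a state with a single BW front at distance at least $\eta\ell/2$ from the left end. By Lemma 4(1), this front leaves on the left with probability $O\big((1+\zeta/\ell)^{-\eta\ell/2}\big)=o(1)$. ∎

### 5.3 The undirected graph

Let $R$ and $R'$ be the values of $rp^+/p^-$ for the latch and for the starter, respectively. By Lemma 5, both lie in $[r,2^k]$ for large $k$. Let $\mathcal N$ be the network of Section 4.2 with these biases.

The graph $G$ contains a latch for every site $i<N$, the starter for the top site $N$, and one trigger. We write $p_i^\pm$ for the probabilities of the cell of site $i$. For every rule $(S,b)$ of a site $i$, there is a relay with *set* $S$, whose *target* is the cell of $i$. One more relay has the set $\{N\}$ and the trigger as its target.

The *output* of a relay is a vertex of its $\mu$-section whose degree $d$ is within a factor $\mu$ of the degree of the input of its target. Here degrees are taken inside the gadgets. Since $\mu^a=\Theta(\Lambda^K)$, the output is at distance $a+O(1)$ from the right end and at distance $9a+O(1)$ from the kink.

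The gadgets are joined by two kinds of light edges.

- For every relay and every $j$ in its set, a *feed link* of weight $\Lambda^Kg^{-7}$ joins the output of the cell of $j$ to the input of the relay.
- A *read link* joins the output of every relay to the input of its target. Its weight is $d\,g^{-12}\varepsilon^ib/p_i^-$ for the rule $(S,b)$ of site $i$, and $d\,g^{-12}B/(rT)$ for the relay of the trigger.

The arrows on these links, in either direction, are called *feed arrows* and *read arrows*. Their total rates are $\tilde O(g^{-7})$ and $\tilde O(g^{-12})$, respectively. All other arrows are *internal*.

**Observation 1.** *For large $k$, the graph $G$ is connected, has degree ratio at most $\lambda$, and has $n=\ell+O(K^2)$ vertices, each with at most three neighbors. It can be constructed in time polynomial in $k$.*

Indeed, the links join vertices whose degrees inside their gadgets differ by a factor of at most $\mu$, and they change degrees only by factors $1+O(g^{-7})$. A leaf receives at most two links and any other vertex at most one, by the properties of $\mathcal N$. All weights have polynomially many bits.

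We call a relay *safe* if it is white to the left of the midpoint of its $\Lambda$-section. We identify black with $1$ and white with $0$. The next lemma describes what happens between two consecutive read arrows. In particular, a relay forgets any effect that reading has had on it.

**Lemma 7.** *Let $2g^{11}\le t\le g^{12}T$. Run the process on $G$ without read arrows, from a state in which all relays are safe. With probability $1-\tilde O(g^{-1})$, the following hold at time $t$.*

1. *Every cell is monochromatic, with the color that its internal arrows alone give it at time $t_0$. Denote these colors by $x$.*
2. *Every relay is safe.*
3. *A relay with set $S$ is entirely white if $x_S=0$, and its output is black if $x_S=1$.*

**Proof.** There are $\tilde O(1)$ gadgets and links, so it suffices to bound the failure probability for each of them.

The expected number of feed arrows is $\tilde O(g^5)$, and the expected number of pairs of them within time $t_0$ of each other is $\tilde O(g^{-2})$. We may therefore condition on the feed arrows, and assume that they are more than $t_0$ apart from each other and from the times $0$ and $t$. Every feed link carries arrows at rate $\Theta(g^{-7})$. So we may also assume that each one carries $\Omega(g)$ arrows into its relay during $[t-g^8,t]$.

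*Cells.* By Lemma 5(1), all cells are monochromatic at time $t_0$. By parts 1 and 2 of Lemma 5, the effect of a feed arrow on a cell is undone within time $t_0$, except with probability $O(g^{-15})$. Averaged over the feed arrows, these failure probabilities add up to $\tilde O(g^{-10})$. This proves part 1. It also shows that every feed arrow leaving the cell of $j$ starts at a vertex of color $x_j$.

*Safety.* By monotonicity, a relay is dominated by the process that starts from the largest safe state and keeps all vertices to the right of the kink black. This process has one WB front, which is reflected at the kink. By (3) and Lemma 4, with probability $1-O(g^{-15})$ the front reaches the kink within time $t_0$, without leaving on the left. It then returns to the midpoint before time $t$ with probability $O(tg^{-15})=\tilde O(g^{-3})$. So we may assume that the relay is safe throughout $[t_0,t]$.

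*The case $x_S=0$.* Feed arrows into the relay start at white vertices, so they can only remove mutants. Hence during $[t-g^{11},t]$ the relay is dominated by the process that starts from the largest safe state and uses only internal arrows. For its WB front, Lemma 4(2) applies with $D=O((r/\mu)^{10a})=O(g^{10})$. By Markov's inequality, the front is still present at time $t$ with probability $\tilde O(g^{-1})$. By Lemma 4(3), it leaves on the left with probability $O(g^{11}g^{-15})$. Otherwise it has left on the right, and the relay is white.

*The case $x_S=1$.* Fix a feed link of the relay and consider its $\Omega(g)$ arrows into the relay during $[t-g^8,t]$. Call such an arrow *successful* if the internal arrows, started at that time with only the input black, bring the front to the kink within time $t_0$. By (4) and Lemma 4, each arrow is successful with probability $\Omega(1)$. These events use disjoint time intervals, so one of them occurs with probability $1-e^{-\Omega(g)}$.

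If the link comes from a black cell, then by monotonicity everything to the right of the kink is black when the first success is completed. From this stopping time on, we bound the relay from below by the process that starts from this black interval and keeps the input white. Its output stays black until time $t$, unless one of two events occurs:

- The WB front crosses $9a-O(1)$ positions to the right. By Lemma 4(3), this has probability $O(g^8(\mu/r)^{9a})=O(g^{-1})$.
- The BW front crosses $a-O(1)$ positions to the left. This has probability $O(g^8(r\mu)^{-a})=O(g^{-7})$, since $\mu^a\ge\Lambda^K\ge g^{15}$.

In both cases the exceptional events are defined without reference to $x$. So we can exclude them for all relays and feed links simultaneously, which proves part 3. ∎

We can now compare $G$ with $\mathcal N$. Add to $\mathcal N$ an *alarm* that rings at rate $p^+B/T$ while $X_N=1$, where $p^+$ is the value for the trigger.

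**Theorem 3.** *Start the Moran process on $G$ with one mutant at a vertex $v$ of the starter. Start $\mathcal N$ with $X_N=1$ with probability $p_v$, and with all other sites $0$. The two processes can be coupled such that, with probability $1-\tilde O(g^{-1})$:*

1. *if the alarm rings by time $T$, then at some time the trigger is entirely black;*
2. *if the alarm does not ring by time $T$ and $X(T)=0$, then the mutants become extinct.*

**Proof.** Consider $G$ during $[0,g^{12}T]$. The expected number of read arrows is $\tilde O(1)$. Their rates differ by factors $1+O(g^{-7})$ from the *nominal* rates, which are computed with the degrees inside the gadgets. So, at the cost of an error $\tilde O(g^{-7})$, we may generate them at the nominal rates.

With probability $1-\tilde O(g^{-1})$, the read arrows are at least $2g^{11}$ apart from each other and from both ends of the time interval. Condition on such read arrows, and apply Lemma 7 successively to the gaps between them. This is possible because a read arrow cannot make a relay unsafe. Averaged over the read arrows, the total failure probability is $\tilde O(g^{-1})$.

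Consider a read arrow, and let $x$ be the colors of the cells just before it. If it points into a relay, no cell changes. Suppose that it points from a relay with set $S$ to the cell of site $i$. By Lemma 7, it starts at a vertex of color $x_S$. So it recolors the input precisely in two cases:

- $x_S=1$ and $x_i=0$;
- $x_S=0$, $x_i=1$, and the arrow is neutral.

The new color of the cell is then decided by its internal arrows within time $t_0$. Over this time they can be coupled with the arrows of the isolated cell, with failure probability $O(t_0g^{-7})$. So the cell flips with probability $p_i^+$ in the first case and $p_i^-$ in the second, up to an error $\tilde O(g^{-7})$. In the same way, the starter is black after the first gap with probability $p_v$, up to the same error.

By the choice of the weights, the rule $(S,b)$ of site $i$ therefore causes flips to $0$ at rate $g^{-12}\varepsilon^ib\,(1-x_S)$, and flips to $1$ at rate
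$$g^{-12}\varepsilon^ib\,\frac{rp_i^+}{p_i^-}\,x_S=g^{-12}\varepsilon^iR_i\,b\,x_S .$$
A white trigger turns black at rate $g^{-12}p^+(B/T)\,x_N$. These are the rates of $\mathcal N$ and its alarm, slowed down by the factor $g^{12}$. This gives the coupling until the first alarm, and proves part 1. In the situation of part 2, all cells are white at time $g^{12}T$. By Lemma 7(3), so are all relays. ∎

## 6 The computational threshold

We are now ready to prove our main result.

**Theorem 4.** *Let $1<r<\lambda$ and $0<\delta<1-\frac1r$ be rational. Consider graphs with degree ratio at most $\lambda$ in which every vertex has at most three neighbors. On these graphs, it is #P-hard to distinguish between*
$$f_G\ \ge\ 1-\frac1r-\delta\qquad\text{and}\qquad f_G\ \le\ n^{-1+\delta}.$$

**Proof.** Computing $I(H)$ is #P-complete, as it amounts to counting the solutions of a monotone 2-CNF formula [18]. By binary search, it reduces to deciding whether $I(H)\ge\theta$. Instances with bounded $k$ are solved directly. For the others we construct the graph $G$ of Section 5.3, which has the required form by Observation 1.

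Suppose that $I(H)\ge\theta$. By Theorem 2(1), the alarm rings by time $T$ with probability at most $\frac BT\cdot\frac{9T}{B^2}=\frac9B$, and $X(T)\ne0$ with probability at most $9/B^2$. By Theorem 3, every vertex $v$ of the starter satisfies
$$h_{\{v\}}\le\frac{10}B+\tilde O(g^{-1})\le\frac1n .$$
There are $O(K^2)$ other vertices, and $n^\delta\ge K^3$. Thus $f_G\le O(K^2)/n\le n^{-1+\delta}$.

Suppose now that $I(H)<\theta$. If $X_N(0)=1$, then by Theorem 2(2) the alarm rings by time $T$ with probability at least $1-\frac1B-e^{-\Omega(B)}$. By Theorem 3, a mutant at a vertex $v$ of the starter makes the trigger black with probability at least $p_v-o(1)$.

The left leaf of the trigger has degree $\mu^{-K^2}$, whereas every vertex outside the trigger has degree at least $e^{-O(K)}$. Hence the trigger carries a fraction $1-o(1)$ of $\phi(V)$. By Lemma 1, fixation then follows with probability $1-o(1)$.

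Finally, Lemma 6 with $\eta=\delta/4$ applies to a fraction $1-\frac\delta2-o(1)$ of all vertices. Therefore $f_G\ge1-\frac1r-\delta$ for large $k$. ∎

Combining Theorems 1 and 4 with Lemma 1, we obtain the following dichotomy.

**Corollary 1.** *Fix rationals $r,\lambda\ge1$ and consider graphs with degree ratio at most $\lambda$. If $r=1$ or $r\ge\lambda$, there is an FPRAS for $f_G$. Otherwise, for every $\delta>0$ it is #P-hard to compute a number between $f_G/n^{1-\delta}$ and $f_G$. In that case there is no FPRAS unless $\mathrm{P}^{\#\mathrm P}=\mathrm{BPP}$.*

For additive error and arbitrary initial states, the classification extends to disadvantageous mutants.

**Corollary 2.** *Fix rationals $r>0$ and $\lambda\ge1$, let $r^*=\max\{r,1/r\}$, and consider graphs with degree ratio at most $\lambda$. If $r^*=1$ or $r^*\ge\lambda$, then $h_S$ can be approximated within additive error $\eta$ in randomized time polynomial in the input size and $1/\eta$. Otherwise it is #P-hard to approximate $h_S$ within additive error $\frac13(1-1/r^*)$.*

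**Proof.** By exchanging the colors, $h_S$ at fitness $r$ equals $1-h_{V\setminus S}$ at fitness $1/r$. So we may assume that $r\ge1$. The positive cases follow from Lemma 1 and the simulation in Theorem 1. In the remaining case, averaging the estimates for all singletons would distinguish the two cases of Theorem 4, for small $\delta$. ∎

**Observation 2.** *The remaining parameters of Theorem 4 cannot be improved.* The exponent is optimal, since $f_G\ge\frac1n$. If every vertex has at most two neighbors, then the descendants of one mutant form an interval of a path or a cycle, and $f_G$ can be computed exactly from a linear system with $O(n^2)$ unknowns. Finally, large weights are necessary. For integer weights bounded by $W$ and $r>1$, the drift in Lemma 1 is at least $(r-1)/(nW)^2$ until absorption, while $\phi(V)\le n$. So, as in [4], simulation gives an FPRAS whenever $W$ is polynomial in $n$.

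## 7 Concluding remarks

In this paper we classified the approximability of the fixation probability on weighted undirected graphs in terms of the fitness and the degree ratio. For $r>1$, efficient approximation is possible as long as the bound $r/\lambda$ of [3] on the forward bias is at least $1$. As soon as this bound drops below $1$, undirected graphs can simulate directed feedback, and approximation within any factor $n^{1-\delta}$ is as hard as exact counting.

Several questions remain open. We have not proved a matching upper bound for the hard regime: does the problem lie in $\mathrm P^{\#\mathrm P}$, or is it PSPACE-hard? Our links are used with exponentially small probabilities, and it would be interesting to know whether the threshold persists when the weights at every vertex are within a constant factor of each other. The complexity on weighted trees and planar graphs, and under death–birth updating, is also left for future research.
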